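# The abscissa of meromorphy of height zeta functions of toric varieties over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue the anticanonical height zeta function of any smooth projective toric variety over a global function field to a half-plane given explicitly by the fan. We then determine the largest half-plane valid for all smooth heights. This is done, over every global function field, for all toric surfaces, split or not, and for all split or anisotropic toric varieties whose fan is flag.

**Résumé.** Nous prolongeons la fonction zêta des hauteurs d'une variété torique sur un corps de fonctions à un demi-plan explicite. Nous déterminons le demi-plan optimal, pour la classe des hauteurs lisses, dans le cas des surfaces et des éventails de drapeaux déployés ou anisotropes.

## 1. Introduction

### 1.1. The problem and its origin

Let $K$ be a global function field with field of constants $\mathbf F_q$. Let $X$ be a smooth projective equivariant compactification of a $K$-torus $T$, and $H$ an anticanonical height. Put
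$$\zeta_H(s)=\sum_{t\in T(K)}H(t)^{-s}.$$
For the canonical toric height, Bourqui [Bo3, §4.4] proved that this series converges for $\Re s>1$ and continues meromorphically to $\Re s>1-\varepsilon$ for some unspecified $\varepsilon>0$. He also showed that its pole at $s=1$ has the order and the leading coefficient predicted by Manin and Peyre. The split case is in [Bo2], and the theorem for number fields is due to Batyrev and Tschinkel [BaTs1, BaTs2].

**Question 1.1.** *What is the largest possible $\varepsilon$?*

Varieties of Picard rank two can be treated by direct computation [Bo1, HMM]. The closest earlier result is that of de la Bretèche and Swinnerton-Dyer [BrSD] on the surface $xyz=w^3$ over $\mathbf Q$, for which they find the natural boundary $\Re s=3/4$ under the Riemann hypothesis. Domains of meromorphy of multivariable Euler products attached to toric varieties are studied in [BEL, De]. However, $\zeta_H$ is an integral of such products, and its domain cannot be read off from theirs. Recent extensions of Bourqui's work go in other directions, motivic [BiFa] or semi-integral [CLT].

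We consider the question for *smooth* heights, a class containing the canonical height and all its locally constant modifications. We give an explicit $\varepsilon$ for every $X$ (Theorem 2.5). For flag fans we obtain a larger half-plane. We prove that it is optimal for split or anisotropic $T$ in every dimension, and for all surfaces (Theorem 2.6 and Corollary 2.7).

### 1.2. The method

As in [BaTs1, Bo3], the Poisson formula writes $\zeta_H$ as a finite sum of integrals of Euler products over a compact torus. We continue these products by extracting $L$-functions, following Estermann and Kurokawa [Es, Ku] (see also [Al]). The local factors are traces on the Stanley–Reisner ring. For a flag fan, Koszul duality tells us which $L$-functions occur in the numerator and which in the denominator.

The integral can then be continued until independent polar divisors push the contour against the boundary of the domain of the Euler product. This happens at the value of a linear program.

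To prove optimality we vary the height so as to isolate the residue along an extremal family of polar divisors. Koszul duality and a wildly ramified character guarantee that this residue is not zero. Its restriction to a suitable curve is an Euler product in one variable, which we show cannot be continued.

## 2. Heights on a toric variety and the associated zeta function

### 2.1. Reminders and notation

Let $L/K$ be a Galois extension with group $G$ splitting $T$, and let $\Sigma$ be the $G$-fan of $X$. We identify a cone with its set of rays, and a ray $\rho$ with a basis vector of $\mathbf Z^{\Sigma(1)}$. Its primitive generator is $n_\rho$. Put
$$M=X(T)^G,\qquad N=\operatorname{Hom}(M,\mathbf Z),\qquad d=\operatorname{rk}M.$$
For $m\in\mathbf Z^{\Sigma(1)}$, let $|m|=\sum m_\rho$, and let $\gamma(m)\in N$ be the restriction of $\sum m_\rho n_\rho$ to $M$. Both depend only on the image $\bar m$ of $m$ in $\mathbf Z^{\Sigma(1)/G}$.

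For $p=(s,\mu)\in\mathbf C\times M_{\mathbf C}$ and $n\in N$, write
$$\langle m,p\rangle=s|m|+\langle\gamma(m),\mu\rangle,\qquad u^n=q^{-\langle n,\mu\rangle},\qquad z^m=q^{-\langle m,p\rangle}=q^{-s|m|}u^{\gamma(m)}.$$
The first coordinate of a real point $p$ is its *level* $\operatorname{lev}(p)$. We put $o=(1,0)$. A function of $(s,u)$ is holomorphic *over* a set of real points if it is so when $\Re p$ lies in that set. The constant term of a Laurent series in $u$ is denoted by $\mathrm{CT}$.

Let $V$ be a representation of a finite Galois group over $K$, unramified outside a finite set $S$. Put $L_S(V,x)=\prod_{v\notin S}\det(1-x^{\deg v}\mathrm{Fr}_v\mid V)^{-1}$, and extend this notation to virtual representations. We use Weil's theorems [Ro, Ch. 9] in the following form. For an actual representation $V$, the function $L_S(V,x)$ is rational and its zeros have modulus $q^{-1/2}$ or $1$. Its poles are of the form $\zeta$ or $\zeta/q$, with $\zeta$ a root of unity. The pole at $1/q$ has order $\langle V,1\rangle$.

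### 2.2. Smooth heights

For $t\in T(K_v)$, let $\operatorname{val}_v(t)\in X(T)^\vee_{\mathbf Q}$ be its valuation. The canonical local height is $H_v^0(t)=q_v^{\varphi_0(\operatorname{val}_vt)}$, where $q_v=q^{\deg v}$ and $\varphi_0$ is linear on each cone with $\varphi_0(n_\rho)=1$. An anticanonical height has local factors $H^0_ve^{\phi_v}$, where $\phi_v$ is continuous on $X(K_v)$ and is zero for almost all $v$.

**Definition 2.1.** The height is *locally constant* if every $\phi_v$ is locally constant on $X(K_v)$. It is *smooth* if every $\phi_v$ is invariant under an open subgroup of $T(K_v)$, and differs from a locally constant function on $X(K_v)$ by a function that is $O((H_v^0)^{-B})$ for every $B$.

### 2.3. Two invariants of the fan

The dual of the effective cone of $X$ is $\{c\in\mathbf R_{\ge0}^{\Sigma(1)/G}:\gamma(c)=0\}$. Here $c_\alpha$ is the degree of $c$ on the boundary divisor $D_\alpha$, and $|c|$ is its anticanonical degree.

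**Definition 2.2.** Let $\varepsilon(X)$ be the least non-zero value of $c_\alpha/|c|$, as $c$ runs over the extremal rays of this cone and $\alpha$ over $\Sigma(1)/G$.

The fan is *flag* if every set of pairwise adjacent rays is a cone. Suppose that this holds. Define a polynomial $Q$ and integers $b(m)$ by
$$\sum_{I\in\Sigma}\prod_{\rho\in I}\frac{Z_\rho}{1-Z_\rho}=\frac{Q(Z)}{\prod_\rho(1-Z_\rho)}=\prod_{m\ne0}(1-Z^m)^{-b(m)}.$$
Let $\mathcal A=\{m:b(m)\neq0\}$. Call $m$ odd or even according to the parity of $|m|$, and put
$$w(m)=1\quad(m\text{ odd}),\qquad w(m)=\tfrac12\quad(m\text{ even}).$$

The *graph of $\Sigma$* joins two rays when they are **not** adjacent. The polynomial $Q$ factors over the connected components of this graph, and a component with two vertices contributes $1-Z_\rho Z_{\rho'}$. Let $Q^*$ be the product of the other factors, and let $\mathcal M$ be the monoid generated by its exponents. The indecomposable elements of $\mathcal M$ lie in $\mathcal A$. Apart from the rays and the two-vertex components, $\mathcal A$ is contained in $\mathcal M$. Put
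$$\Omega=\{p\in\mathbf R\times M_{\mathbf R}:\langle m,p\rangle>0\text{ for all }m\in\mathcal M\setminus\{0\}\}.$$

A family $J\subset\mathcal A$ is *free* if the vectors $\gamma(m)$, $m\in J$, are linearly independent. Put
$$P_J=\{p:\langle m,p\rangle\ge w(m)\text{ for all }m\in J\}.$$

**Definition 2.3.** Let
$$\sigma(J)=\inf_{P_J\cap\Omega}\operatorname{lev},\qquad \sigma(X)=\sup_{J\text{ free}}\sigma(J).$$
A free family with $\sigma(J)=\sigma(X)$ is *extremal*.

By translation along $o$, we may replace $\Omega$ by $\overline\Omega$. Thus $\sigma(J)$ is the value of a rational linear program.

**Lemma 2.4.** *There is a finite set $\mathcal A_0\subset\mathcal A$ such that, for every free $J$, some free $J_0\subset\mathcal A_0$ satisfies $P_{J_0}\cap\Omega\subset P_J$. In particular, extremal families exist, and $\sigma(X)$ is rational or $-\infty$.*

*Proof.* On $\mathcal A$, write $m'\preceq m$ if $m-m'\in\mathcal M$ and the parities agree. Let $\mathcal A_0$ consist of those $m$ for which $\gamma(m)$ is not in the span of the $\gamma(m')$ with $m'\prec m$. If $\mathcal A_0$ were infinite, Dickson's lemma would give an infinite chain in it. The images of this chain under $\gamma$ would be independent, which is impossible.

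By induction on $|m|$, each $\gamma(m)$ is a linear combination of vectors $\gamma(m')$ with $m'\in\mathcal A_0$ and $m'\preceq m$. Expanding $\bigwedge_{m\in J}\gamma(m)\ne0$ gives $J_0$. □

If $Q^*=1$, then $\sigma(X)=-\infty$. If some $c\in\mathcal M$ has $\gamma(c)\ne0$, then $\sigma(X)>0$, because $-\gamma(c)$ is a positive combination of independent vectors $\gamma(\rho)$. In the remaining case, $\sigma(X)=\sigma(\varnothing)=0$.

### 2.4. The result

**Theorem 2.5.** *Let $X$ be any smooth projective toric variety over $K$, and $H$ a smooth height. Then $\zeta_H$ continues meromorphically to $\Re s>1-\varepsilon(X)$. Its poles with $\Re s>1-\varepsilon(X)/2$ lie on the line $\Re s=1$.*

**Theorem 2.6.** *Suppose that $\Sigma$ is flag.*

1. *For every smooth height $H$, the function $\zeta_H$ continues meromorphically to $\Re s>\sigma(X)$. Moreover $\sigma(X)\le1-\varepsilon(X)$.*
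2. *Suppose that $Q^*\neq1$, and that either*

   *(a) some extremal family consists of rays (as is the case when $T$ is anisotropic), or*

   *(b) $T$ is split.*

   *Then there is a smooth height $H$ for which $\zeta_H$ has no meromorphic continuation to any larger half-plane. If an extremal family that is minimal for inclusion has $d$ elements (all rays, in case (a)), then $H$ can be taken locally constant.*

**Corollary 2.7.** *Let $X$ be any smooth projective toric surface over $K$. If $\Sigma$ has at most four rays, then $\zeta_H$ is meromorphic on $\mathbf C$ for every smooth $H$. Otherwise $\Re s>\sigma(X)$ is the largest half-plane on which $\zeta_H$ is meromorphic for every locally constant $H$.*

*Remarks 2.8.*

1. Barycentric subdivisions are flag. So every split toric variety is dominated by one for which Theorem 2.6 gives the exact answer. In the split case this answer is independent of $K$.
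2. In §7.2 we show that the half-plane of meromorphy in Theorem 2.5 is optimal for a family of non-split surfaces. We also compute the abscissa of the canonical height itself on a family of surfaces of Picard rank three, along which it tends to $1$.
3. We do not determine the optimal half-plane for non-flag fans in general, nor for the remaining non-split tori. The height in Theorem 2.6(2) need not be the canonical one. We do not assert that every point of the limiting line is singular.

## 3. Fourier transforms and the integral expression of the zeta function

### 3.1. The Poisson formula

Let $U=\prod U_v$ be a compact open subgroup of $T(\mathbf A_K)$ preserving $H$. Let $S$ be a finite set of places outside which $L/K$ is unramified, $\phi_v=0$ and $U_v=T(\mathcal O_v)$. Consider the degree map
$$\deg t=\sum_v\deg v\cdot\operatorname{val}_v(t_v)|_M\in N.$$
It has finite kernel on $\mathcal G=T(\mathbf A_K)/T(K)U$, by [Bo3, §3.6]. Extend each character of this kernel to a character $\chi$ of $\mathcal G$ of finite order. For $\Re s>1$, orthogonality gives
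$$\zeta_H(s)=C\sum_\chi\mathrm{CT}\,F(\chi;s,u),\qquad F(\chi;s,u)=\int_{T(\mathbf A_K)}H(t)^{-s}\chi(t)u^{\deg t}\,dt.\tag{3.1}$$
Here $C>0$, the sum is finite, and each $T(\mathcal O_v)$ has volume $1$. We write $F=\prod_vF_v$ and $F^S=\prod_{v\notin S}F_v$.

### 3.2. The local transforms

**Lemma 3.1.** *Each $F_v$ is the quotient of an entire function of $(s,u)$ by a product of factors $1-\zeta z^\rho$, where the $\zeta$ are roots of unity.*

*Proof.* Replacing $\phi_v$ by its locally constant part changes $F_v$ by an entire function. So suppose that $\phi_v$ is locally constant.

Fix a cone stable under the decomposition group at $v$. For each orbit $\beta$ of its rays, the cocharacter $\tau_\beta=\sum_{\rho\in\beta}n_\rho$ is defined over $K_v$. Put $a_\beta=\tau_\beta(\pi_v)$, where $\pi_v$ is a uniformizer. The points whose valuation lies in the relative interior of the cone form the disjoint union of the sets $\mathcal D\prod a_\beta^{k_\beta}$ with $k_\beta\ge0$. Here
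$$\mathcal D=\Big\{t:\operatorname{val}_vt\in\sum_\beta(0,1]\,\tau_\beta\Big\}$$
is compact.

The map $\prod\tau_\beta$ extends to a morphism from affine space to $X$. By compactness, $\phi_v(t\prod a_\beta^{k_\beta})$ is therefore independent of $k_\beta$ once $k_\beta$ is large, uniformly in the other variables. The integral is thus a finite combination of products of geometric series. Their ratios are $\chi(a_\beta)(z^{\rho})^{|\beta|\deg v}$, where $\rho\in\beta$. □

For $\alpha\in\Sigma(1)/G$, let $K_\alpha$ be the field of definition of a ray in $\alpha$. The map $\operatorname{Res}_{K_\alpha/K}\mathbf G_m\to T$ pulls $\chi$ back to a Hecke character $\chi_\alpha$ of finite order. A finite Galois group $\Gamma$ then acts monomially on the variables $Z_\rho$ through $\bigoplus\operatorname{Ind}\chi_\alpha$. It therefore acts on the Stanley–Reisner ring $\mathcal R$, which has as a basis the monomials supported on cones.

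Let $f(g;Z)$ be the trace of $g$ on $\mathcal R$, graded by $\mathbf N^{\Sigma(1)/G}$. Inspection of the fixed monomials gives
$$f(g;Z)=\sum_{I\in\Sigma^g}\ \prod_{\beta\in I/\langle g\rangle}\frac{g_\beta Z^\beta}{1-g_\beta Z^\beta},\tag{3.2}$$
where $g_\beta$ is the eigenvalue of $g$ on $Z^\beta=\prod_{\rho\in\beta}Z_\rho$. In this notation, the formula of Batyrev and Tschinkel for the unramified transforms ([BaTs1, Theorem 2.2.6], [Bo3, §5.4.4]) reads
$$F_v=f(\mathrm{Fr}_v;z^{\deg v})\qquad(v\notin S).$$
Clearing denominators in (3.2) gives polynomials $Q_g$, and in the flag case $Q_g^*$. Their coefficients are virtual characters of $\Gamma$, and they have no linear terms.

**Lemma 3.2.** *There are virtual representations $V_m$ of $\Gamma$, depending only on $\bar m$, such that*
$$f(g;Z)=\prod_{\bar m\neq0}\det(1-Z^mg\mid V_m)^{-1}.$$
*If $\Sigma$ is flag, then $(-1)^{|m|+1}b(m)\ge0$, and $(-1)^{|m|+1}V_m$ is an actual representation, which is zero unless $\bar m$ is in the image of $\mathcal A$.*

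*Proof.* The factorization is obtained by removing terms degree by degree.

If $\Sigma$ is flag, then $\mathcal R$ has quadratic monomial relations, so it is Koszul [Fr]. Its Koszul dual is the enveloping algebra of a multigraded Lie superalgebra $\mathfrak g$ generated by odd elements of degree one [PP, Chs. 1–2]. Take traces on the Koszul complex and apply the Poincaré–Birkhoff–Witt theorem. This gives
$$b(m)=(-1)^{|m|+1}\dim\mathfrak g_m,\qquad V_m=(-1)^{|m|+1}\bigoplus_{\bar m'=\bar m}\mathfrak g_{m'}^*.\qquad\square$$

### 3.3. The global transform

We treat two settings together. The *flag setting* is that of §2.3. In the *general setting* we take $\mathcal M=\mathbf N^{\Sigma(1)}$, $\mathcal A=\mathcal M\setminus\{0\}$ and $w=1$, and define $\Omega$ and $P_J$ accordingly.

**Proposition 3.3.** *Let $\mathcal K\subset\Omega$ be compact and convex, with $2o\in\mathcal K$. For large $k$,*
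$$F^S=F_{>k}\prod_{\bar m,\ |m|\le k}L_S(V_m,z^m),\tag{3.3}$$
*where $F_{>k}$ is an absolutely convergent Euler product, holomorphic over a neighbourhood of $\mathcal K+\mathbf R_{\ge0}o$. Consequently $F=\Phi/\prod_i(1-Y_i)$. Here $\Phi$ is holomorphic over that neighbourhood, the product is finite, and $Y_i=c_iz^{m_i}$ with $m_i\in\mathcal A$ and $0<|c_i|\le q^{w(m_i)}$.*

*Proof.* The local factor of $F_{>k}$ is $Q_g$ (respectively $Q_g^*$) times finitely many factors $(1-\zeta Z^m)^{\pm1}$ with $m\in\mathcal M$. It is therefore holomorphic over $\Omega$. Its non-constant terms have exponents $m\in\mathcal M$ with $|m|>k$, and coefficients of at most exponential growth.

On the region considered, $\langle m,p\rangle\ge c|m|$ for some $c>0$ and all $m\in\mathcal M$. For large $k$, the local factor is thus $1+O(q_v^{-2})$. The last assertion follows from Weil's theorems and Lemmas 3.1 and 3.2. □

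## 4. Evaluation of the integral

### 4.1. A decomposition lemma

The following is a toric form of Leinartas's partial fraction decomposition [Le].

**Lemma 4.1.** *The function $\prod_i(1-Y_i)^{-1}$ is a finite sum of terms*
$$h(q^{-s})\,u^n\prod_{i\in J}(1-Y_i)^{-\nu_i},$$
*with $(m_i)_{i\in J}$ free and $h$ rational. The coefficients $h(q^{-s})$ have poles only at zeros of non-zero functions $1-\prod Y_i^{a_i}$ that are independent of $u$.*

*Proof.* We use induction, first on the number of distinct factors and then on the sum of their multiplicities $\nu_i$. If the $\gamma(m_i)$ are dependent, then some $Y=\prod Y_i^{a_i}$ with $a\neq0$ is independent of $u$.

Suppose $Y\ne1$. Then $1-Y$ lies in the ideal generated by the $1-Y_i$ in the ring of Laurent polynomials. Dividing this relation by $1-Y$ lowers the sum of the multiplicities.

Suppose $Y=1$. Then the functions $f_i=(1-Y_i)^{\nu_i}$ are algebraically dependent over $\mathbf C$. Divide a relation between them by one of its monomials of least degree. This expresses $1$ as a linear combination of Laurent monomials in the $f_i$, each having a positive exponent. Multiplying by this expression removes a factor from each denominator. □

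### 4.2. The continuation

**Lemma 4.2.** *Suppose that a finite set of points of $\Omega$ of level $\sigma'$ meets $P_J$ for every free $J$. Then $\zeta_H$ is meromorphic for $\Re s>\sigma'$.*

*Proof.* Apply Proposition 3.3 to the convex hull of these points and $2o$, and then apply Lemma 4.1. Consider a term indexed by $J$, and let $(\sigma',\mu_J)$ be one of the given points in $P_J$. For large $\Re s$, Cauchy's theorem moves the torus of integration to $\Re\mu=\mu_J$. On this torus, $|Y_i|<1$ for all $i\in J$ whenever $\Re s>\sigma'$. So the integral is holomorphic in that half-plane. We conclude by (3.1). □

*Proof of Theorem 2.5.* Write $\varepsilon=\varepsilon(X)$. Let $J$ be a set of orbits of rays whose images under $\gamma$ are independent. An extremal class $c$ is not supported on $J$, so $\sum_{\alpha\in J}c_\alpha\le(1-\varepsilon)|c|$. By Farkas's lemma, there is a point $p_J$ of level $1-\varepsilon$ with
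$$\langle\rho,p_J\rangle\ge1\quad(\bar\rho\in J),\qquad\langle\rho,p_J\rangle\ge0\quad(\text{all }\rho).$$
Given any free family $(m_i)$, expanding $\bigwedge\gamma(m_i)$ produces a free family of rays $\rho_i\in\operatorname{supp}m_i$. The points $p_J+\delta o$ therefore satisfy the hypothesis of Lemma 4.2 for every $\delta>0$.

For the second assertion, use the points $(p_J+o)/2+\delta o$. At these points every $\langle\rho,p\rangle$ exceeds $1/2$, so (3.3) holds with $k=1$. The only denominators that can vanish are the $1-\zeta qz^\rho$. Lemma 4.1 then introduces only denominators of the form $1-\zeta q^{j(1-s)}$. □

*Proof of Theorem 2.6(1).* Combine Lemmas 2.4 and 4.2 in the flag setting. The points $p_J+\delta o$ above show that $\sigma(X)\le1-\varepsilon(X)$. □

## 5. A technical result on Euler products in one variable

The products in this section are function field versions, with Galois coefficients, of those studied in [dSW, Ch. 5].

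Let $\Gamma$ be a finite Galois group over $K$, unramified outside $S$. Let $\lambda=q^{-1/D}$, with $D$ a positive integer. Let $W(g;x,y)$ be a polynomial in $x^{\pm1}$ and $y$ whose coefficients are virtual characters of $\Gamma$. We assume that $W_0(g;x)=W(g;x,0)$ is a polynomial in $x$ with constant term $1$. As in Lemma 3.2,
$$W=\prod_{(e,a)}\det(1-x^ey^ag\mid V_{e,a})^{-1},$$
where $(e,a)$ runs over the non-zero elements of the monoid generated by the exponents of $W$.

Fix $r_1<1$ such that $\lambda^ar_1^e<1$ for all these $(e,a)$. Let $\mathcal E$ be the finite set on which $\lambda^ar_1^e\ge q^{-2}$, and let $W^\sharp$ be $W$ with the factors indexed by $\mathcal E$ removed. The product
$$E(x)=\prod_{v\notin S}W^\sharp(\mathrm{Fr}_v;x^{\deg v},\lambda^{\deg v})$$
converges near $|x|=r_1$.

**Proposition 5.1.** *Suppose that $E$ is not identically zero and continues meromorphically to $r_1\le|x|\le r_2$ for some $r_2>1$. Then, for every $g$, the polynomial $W_0(g;x)$ has no zero in $|x|<1$ and divides $W(g;x,y)$.*

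*Proof.* Let $R$ be the minimum of $1$ and the moduli of the zeros of all the $W_0(g;x)$. Let $R'<R$. After substituting $y=x^Cy'$ with $C$ large, Cauchy's inequalities apply to $\log W$ on a bidisc $|x|\le R'$, $|y'|\le c$. Together with Möbius inversion, they show that the coefficient $c_{e,a}(g)$ of $x^ey^a$ in $\log W^\sharp$, and the character of $V_{e,a}$, are both
$$O(R'^{-e}C_1^{\,a})\tag{5.1}$$
for some $C_1=C_1(R')$.

**First step: $R=1$.** Here we follow Estermann's idea of accumulating zeros. Suppose $R<1$. Möbius inversion gives
$$e\,\langle V_{e,0},1\rangle=-\frac1{|\Gamma|}\sum_g\ \sum_{W_0(g;x)=0}x^{-e}+O(eR^{-e/2}).$$
By simultaneous approximation of the arguments of the zeros, $-\langle V_{e,0},1\rangle\gg R^{-e}/e$ for infinitely many $e$. This number is the order of vanishing of $L_S(V_{e,0},x^e)$ at $x_e=q^{-1/e}$.

Near $x_e$, the function $E$ is a holomorphic function times finitely many factors $L_S(V_{e',a},\lambda^ax^{e'})$ with $(e',a)\notin\mathcal E$, among them the one just considered. Any other factor with a zero or pole at $x_e$ satisfies $a/D+e'/e\in\{1/2,1\}$. For large $e$, this forces $a\le2D$ and $e'\le(1-\frac1{2D})e$. By (5.1), with $R'$ close to $R$, the total order of these factors is $o(R^{-e}/e)$. So $E$ has infinitely many zeros tending to $1$, a contradiction.

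By Kronecker's theorem, all zeros of the $W_0(g;x)$ are now roots of unity.

**Second step: a moving zero.** As $y\to0^+$, each Puiseux branch of zeros of $W(g;x,y)$ tends to $0$, to $\infty$, or to a zero of $W_0(g;x)$. In the last case its distance to the limit is $O(y^\kappa)$, for a fixed $\kappa>0$.

Suppose that $W_0(g_0;x)$ does not divide $W(g_0;x,y)$. Then some branch $\xi(y)$ for $g_0$, of the last kind, is not constant. Its distance to its limit is $\asymp y^{\kappa_0}$ for some $\kappa_0>0$.

Choose $j_0\ge1$ such that $g_0$ acts on the constants as the $j_0$-th power of Frobenius. Let $k\equiv1\pmod{|\Gamma|}$ be a large prime. By Chebotarev's theorem, there are $\gg q^{j_0k}/k$ places of degree $j_0k$ with Frobenius class that of $g_0$.

The zeros of all the $W(g;x,\lambda^j)$ have bounded degree over $\mathbf Q$. We can therefore fix an integer $M_1$ that kills the zeros of the $W_0(g;x)$ and every root of unity in a field generated by two of the former zeros. Fix $j_1\ge j_0$ with $\kappa j_1\ge\kappa_0j_0$, and put
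$$M_2=j_1!\,M_1,\qquad\beta=\xi(\lambda^{j_0k})^{-M_2/j_0}.$$
As $k\to\infty$,
$$\beta\to1,\qquad|\beta^{M_1}-1|\asymp\lambda^{\kappa_0j_0k}.\tag{5.2}$$

Call two numbers *equivalent* if their ratio is a root of unity. For large $k$, the number $\beta$ is not equivalent to a rational power of $q$. Indeed, its bounded degree would otherwise force first $|\beta|=1$ and then $\beta=1$.

**Third step: the coefficients of $\log E$.** Enlarge $S$ so that the logarithmic expansions of all local factors converge on $|x|=r_1$. This changes $E$ by a non-zero rational function. For $n>0$, let $\alpha_n$ be the coefficient of $x^n$ in $xE'/E$ on that circle. Decrease $r_2$ slightly if necessary. The hypothesis gives
$$\alpha_n=-\sum_i\nu_ix_i^{-n}+O(r_2^{-n}),\tag{5.3}$$
where the finite sum runs over the zeros and poles of $E$ in the annulus. On the other hand,
$$\alpha_n=\sum_{\deg v\mid n}\deg v\cdot h_v(n/\deg v),$$
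where $h_v$ has the two expressions
$$h_v(e)=e\sum_ac_{e,a}(\mathrm{Fr}_v)\lambda^{a\deg v}=-\sum_{|x|>r_1^{\deg v}}\operatorname{ord}_x\big(W^\sharp(\mathrm{Fr}_v;\,\cdot\,,\lambda^{\deg v})\big)\,x^{-e}.$$

Fix a large $k$. Take $n=M_2k\ell$, where $\ell\to\infty$ through primes congruent to $1$ modulo $|\Gamma|$. We shall write $\alpha_n$ as a finite sum of exponentials in $\ell$, plus $O_k(2^{-\ell})$, and examine the bases equivalent to $\beta$. There are three kinds of places.

*Degrees $jk$ with $j\mid M_2$.* Use the second expression for $h_v$. The factors indexed by $\mathcal E$ give bases equivalent to rational powers of $q$. Suppose that a zero $x$ of $W$ gives a base $x^{-M_2/j}$ equivalent to $\beta$. Then $|x|$ is close to $1$, and the ratio of the two bases is killed by $M_1$.

If $j>j_1$, this yields $\beta^{M_1}-1=O(\lambda^{\kappa jk})$, contrary to (5.2). If $j\le j_1$, both bases are close to $1$, so they are equal. The contribution to the class of $\beta$ is therefore $-B\beta^\ell$, with $B\gg q^k$.

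*Degrees dividing $M_2$.* These give a bounded number of exponentials with bounded coefficients.

*Degrees $j\ell$ with $j\mid M_2k$.* Use the first expression for $h_v$. By (5.1), the terms with $a>2D$ contribute $O_k(2^{-\ell})$. For a class function $\psi$, put $\psi^{(h)}(g)=\psi(g^h)$ and
$$\mathcal N_i(\psi)=\sum_{\deg v\mid i}\deg v\cdot\psi(\mathrm{Fr}_v^{\,i/\deg v}).$$
Since Artin $L$-functions are rational, $\mathcal N_i(\psi)$ is a combination of a fixed finite set of exponentials in $i$, with coefficients $O(\max|\psi|)$. Möbius inversion gives
$$j\ell\sum_{\deg v=j\ell}\psi(\mathrm{Fr}_v)=\sum_{h\mid j}\mu(h)\big(\mathcal N_{\ell j/h}(\psi^{(h)})-\mathcal N_{j/h}(\psi^{(h)})\big).$$
So the terms with $a\le2D$ form a finite sum of exponentials in $\ell$. The absolute values of their coefficients have sum $\exp(o(k))$, since (5.1) holds for every $R'<1$.

Now compare with (5.3). Restrict $\ell$ to be $1$ modulo the orders of all the roots of unity occurring as ratios of bases. We obtain a relation
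$$\sum_iB_i\beta_i^\ell=O_k(2^{-\ell})$$
with pairwise inequivalent bases. In it, $\beta$ has a coefficient of modulus at least $B-\exp(o(k))>0$.

By Vinogradov's theorem [IK, Ch. 21], if $|\omega|=1$ and $\omega$ is not a root of unity, then $\omega^\ell$ has mean zero over the primes of an arithmetic progression. Divide the relation by $\beta_i^\ell$, where $|\beta_i|$ is maximal subject to $B_i\neq0$, and average. Since $|\beta_i|\ge|\beta|>1/2$, we get $B_i=0$, a contradiction. □

## 6. Application to height zeta functions: optimality

We work under the hypotheses of Theorem 2.6(2), and write $\sigma=\sigma(X)$. Fix an extremal family $J=\{m_1,\dots,m_r\}$ that is minimal for inclusion, and that consists of rays in case (a).

### 6.1. Geometry of an extremal family

Put
$$\ell_i(p)=\langle m_i,p\rangle-w(m_i),\qquad\Lambda=\{\ell_1=\dots=\ell_r=0\},\qquad N_J=\sum\mathbf R\gamma(m_i).$$
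Let $\Pi$ be the set of points of $P_J\cap\overline\Omega$ of level $\sigma$. Linear programming duality gives $k_i\ge0$ and $c\in\mathbf R_{\ge0}\mathcal M$ such that
$$\operatorname{lev}(p)-\sigma=\sum k_i\ell_i(p)+\langle c,p\rangle\qquad\text{for all }p.\tag{6.1}$$
By minimality, every $k_i$ is positive. Since $J$ is free, $c\ne0$. Hence $\Pi\subset\Lambda$, and $\langle c,\cdot\rangle$ vanishes on $\Pi$.

**Lemma 6.1.**

1. *If $m\in\mathcal A$ and $\gamma(m)\notin N_J$, then $\langle m,p\rangle\ge w(m)$ for some $p\in\Pi$. The set $\Pi$ has non-empty interior in $\Lambda\cap\{\operatorname{lev}=\sigma\}$.*
2. *For each $I\subsetneq\{1,\dots,r\}$, there is $p_I\in\Omega$ of level $\sigma$ with $\ell_i(p_I)>0$ for $i\in I$ and $\ell_i(p_I)<0$ for $i\notin I$.*
3. *There is a rational point $p'\in\Lambda\cap\Omega$, necessarily of level greater than $\sigma$. In case (a) we can take $p'=o$.*
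4. *There is a rational point $p^*$ in the relative interior of $\Pi$ with the following property. If $m\in\mathcal A$ and $\langle m,p^*\rangle=\langle m,p'\rangle\le1$, then this common value is at least $w(m)$.*

*Proof.* (1) The family $J\cup\{m\}$ is free, so $\sigma(J\cup\{m\})=\sigma$. This gives the required point. Average such points over the indecomposable $m\in\mathcal M$ with $\gamma(m)\notin N_J$. The corresponding inequalities defining $\overline\Omega$ are then strict. The remaining ones are constant on $\Lambda\cap\{\operatorname{lev}=\sigma\}$.

(2) By minimality, for each $j$ there is $p_j\in\Omega$ of level $\sigma$ with $\ell_i(p_j)\ge0$ for $i\ne j$. By (6.1), $\sum_ik_i\ell_i(p_j)<0$. After scaling its columns, the matrix $(k_i\ell_i(p_j))$ equals $B-\mathrm{Id}$, where $B\ge0$ has column sums less than $1$.

Since $(\mathrm{Id}-B)^{-1}=\sum B^n\ge0$, the convex hull of the vectors $\ell(p_j)$ meets every half-line in the negative orthant. Take a point on the $j$-th negative axis, with $j\notin I$, and perturb it. This is possible at level $\sigma$ because $J$ is free.

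(3) Take $p\in P_J\cap\Omega$. By the preceding paragraph, a convex combination of $p$ and the $p_j$ lies in $\Lambda$. Rational points are dense in $\Lambda$, and the assertion about the level follows from (6.1).

(4) Only finitely many $m\in\mathcal A$ satisfy $\langle m,p'\rangle\le1$. So for generic $p^*$, the stated equality forces $\langle m,\cdot\rangle$ to be constant on $\Lambda$. Then $\langle m,\cdot\rangle=\sum a_i\langle m_i,\cdot\rangle$, and evaluation at $o$ shows that some $a_i$ is positive.

Suppose that the constant value is $w(m)-\delta$, with $\delta>0$. Let $t=k_j/a_j$ be the minimum of the $k_i/a_i$ with $a_i>0$. Then (6.1) becomes
$$\operatorname{lev}(p)-\sigma-t\delta=t\big(\langle m,p\rangle-w(m)\big)+\sum_{i\neq j}(k_i-ta_i)\ell_i(p)+\langle c,p\rangle.$$
Replacing $m_j$ by $m$ thus gives a free family of value at least $\sigma+t\delta$, which is impossible. □

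### 6.2. Choice of a character and of a curve

**Lemma 6.2.** *For every $h\ge1$, there is an idele class character $\eta$ of $K$, of finite order, such that every non-trivial power of $\eta$ is ramified and $L(\eta^h,x)$ vanishes at $x=-i/\sqrt q$.*

*Proof.* Let $\psi$ be a non-trivial additive character of $\mathbf F_q$. Consider the Artin–Schreier character of $\mathbf F_q(t)$ defined by $\psi$ and $t^{q+1}$. Its $L$-function has $q$ reciprocal zeros $\omega_j$, of modulus $\sqrt q$, and
$$-\sum_j\omega_j^n=S_n:=\sum_{x\in\mathbf F_{q^n}}\psi\big(\operatorname{Tr}_{\mathbf F_{q^n}/\mathbf F_q}x^{q+1}\big).$$

If $q$ is even, then $S_2=q^2$, so every $\omega_j^2$ equals $-q$.

If $q$ is odd, then $S_2=-q$. The quadratic form on $\mathbf F_{q^4}$ has radical $\{x^{q^2}=-x\}$ and is four times the norm on the complement $\mathbf F_{q^2}$. Hence $S_4=-q^3$. So every $\omega_j^2$ is $\pm q$, and $(q-1)/2$ of them equal $-q$.

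In both cases $i\sqrt q$ is a reciprocal zero, after conjugating $\psi$ if necessary.

Choose $t\in K$ having a simple pole, and let $\eta_0$ be the pullback of this character to $K$. It is ramified and of prime order. By the induction formula, its $L$-function has the same zero. The group of characters whose order is a power of the characteristic is divisible, because Artin–Schreier theory gives the vanishing of the relevant $H^2$. Take $\eta$ in this group with $\eta^h=\eta_0$. Every non-trivial subgroup of $\langle\eta\rangle$ contains $\eta_0$. □

We now choose a character $\chi$ and roots of unity $\theta^m$.

- In case (a), take $\chi=1$ and $\theta^m=1$.
- In case (b), choose $B\in X(T)$ and $h\ge1$ such that $\langle\gamma(m_i),B\rangle$ equals $0$ for odd $m_i$ and $h$ for even $m_i$. Take $\chi=\eta\circ B$ and $\theta^m=\exp\big(i\pi(|m|-\langle m,p^*\rangle)\big)$. Here $V_m=b(m)\,\eta^{\langle\gamma(m),B\rangle}$.

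Let $\xi=(p'-p^*)/(\operatorname{lev}p'-\sigma)$. Choose $D$ such that $Dp^*$ and $D\xi$ are integral, and put
$$\lambda=q^{-1/D},\qquad a(m)=D\langle m,p^*\rangle,\qquad e(m)=D\langle m,\xi\rangle.$$
Consider the curve in the space of $(q^{-s},u)$ given by
$$z^m=\theta^m\lambda^{a(m)}x^{e(m)},\qquad x\in\mathbf C^\times.\tag{6.2}$$
For $|x|=\lambda^\tau$, it lies over $p^*+\tau\xi$.

Along this curve, $z^{m_i}$ equals $1/q$ for odd $m_i$ and $-i/\sqrt q$ for even $m_i$. So the denominator of $L_S(V_{m_i},z^{m_i})$ has a factor $1-Y_i$ that vanishes on the curve, with $Y_i=c_iz^{m_i}$ and $|c_i|=q^{w(m_i)}$.

**No numerator of a function $L_S(V_m,z^m)$ vanishes identically on the curve.** Indeed, such a vanishing would make $z^m$ constant and of modulus at least $1/q$. By Lemma 6.1(4) and Weil's theorems, $m$ would be even, with $\langle m,p^*\rangle=\langle m,p'\rangle=1$. In case (a) this gives $|m|=1$, which is absurd. In case (b) it gives $z^m=-1/q$. This is not a pole of the $L$-function of a character that is trivial or ramified.

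Enlarge $\Gamma$ by an extension of the constants, so that each $\mathrm{Fr}_v\mapsto(\theta^m)^{\deg v}$ is a character $\theta_m$ of $\Gamma$. Let $W(g;x,y)$ be obtained from $Q^*_g$ by substituting $Z^m\mapsto\theta_m(g)x^{e(m)}y^{a(m)}$. On $\mathcal M\setminus\{0\}$ we have $a\ge0$, and $e>0$ wherever $a=0$. So $W$ is of the type considered in §5.

**Lemma 6.3.** *The conclusion of Proposition 5.1 fails for $W$.*

*Proof.* In case (a), take $g=1$, and note that $|m|$ is a rational linear combination of $a(m)$ and $e(m)$. In case (b), take $g$ trivial on the field cut out by $\eta$ and equal to Frobenius on the constants. After multiplying $x$ and $y$ by roots of unity, $W(g;x,y)$ becomes in both cases
$$\widetilde W=\prod_{m\text{ odd}}(1+x^{e(m)}y^{a(m)})^{-|b(m)|}\prod_{m\text{ even}}(1-x^{e(m)}y^{a(m)})^{|b(m)|}.$$
Here and below, $m$ runs over $\mathcal A\cap\mathcal M$. Suppose that $\widetilde W_0$ has no zero in $|x|<1$ and divides $\widetilde W$. Let
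$$Q_0=\prod_{a(m)=0}(1-Z^m)^{-b(m)}$$
be the part of $Q^*$ on which $a=0$. It is not constant, since $p^*\notin\Omega$.

The series $1/\widetilde W_0$ dominates $\sum_{a(m)=0}|b(m)|x^{e(m)}$ coefficientwise, so the latter converges for $|x|<1$. As $e(m)=O(|m|)$, the integral polynomial $Q_0(t,\dots,t)$ has no zero in $|t|<1$. By Kronecker's theorem, it is a finite product of powers of binomials $1-t^j$. The sign of $b(m)$ depends only on $|m|$, so only finitely many $m$ have $a(m)=0$.

By induction, the same holds for every value $a$ of $a(m)$. Indeed, remove from $\widetilde W/\widetilde W_0$ the finitely many factors with $0<a(m)<a$. The coefficient of $y^a$ is then a Laurent polynomial, and it equals $-\sum_{a(m)=a}|b(m)|x^{e(m)}$.

It follows that the homogeneous components of $Q^*/Q_0$ for the grading $a$ are polynomials. Hence $Q_0$ divides $Q^*$. Since $Q^*$ has degree at most one in each variable, $Q_0$ and $Q^*/Q_0$ involve disjoint sets of variables. The quadratic terms show that the variables of $Q_0$ form a union of components of the graph of $\Sigma$.

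Choose three connected vertices in one of these components. Set their variables equal to $t$ and all others to $0$. Then $Q_0$ becomes $1-2t^2+t^3$ or $1-3t^2+2t^3$. Both have a zero in $|t|<1$, whereas $Q_0$ is a finite product of powers of binomials $1-Z^m$. This is a contradiction. □

### 6.3. Varying the height

Choose $U$ on which $\chi$ is trivial. Take $S$ large enough that $\mathcal T=\prod_{v\in S}T(K_v)/U_v$ surjects onto $\mathcal G$. Include in $S$ the finitely many places at which $W(\mathrm{Fr}_v;x,\lambda^{\deg v})$ vanishes identically. For $\Re s>1$, write
$$F^S(\chi;s,u)=\sum_{n\in N}F_n(s)u^n.$$
We use $|\cdot|$ also for a word length on a finitely generated abelian group.

**Lemma 6.4.** *Suppose that, for every smooth $H$, the function $\zeta_H$ continues meromorphically to some half-plane larger than $\Re s>\sigma$. Then there are $\delta>0$, $A\ge1$ and a polynomial $\Delta\neq0$ such that all the $\Delta(q^{-s})F_n(s)$ are holomorphic and $O(A^{|n|})$ on $\sigma-\delta\le\Re s\le2$.*

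*If the hypothesis holds only for locally constant heights, then each $F_n$ separately continues to a larger half-plane.*

*Proof.* For $a\in\mathcal T$, let $\zeta_a(s)$ be the sum of $\prod_{v\notin S}H_v^0(t)^{-s}$ over those $t\in T(K)$ with image $a$. For $g\in\mathcal G$, choose $a(g)\in\mathcal T$ mapping to $g^{-1}$, with $|a(g)|=O(1+|\deg g|)$. Then
$$F_n=\frac1{|T(K)\cap U|}\sum_{\deg g=n}\chi(g)\,\zeta_{a(g)}.\tag{6.3}$$

Let $\mathcal S$ be the Fréchet space of families $\phi=(\phi_v)_{v\in S}$ of real functions on the groups $T(K_v)/U_v$ that decrease faster than every exponential. Each $\phi$ defines a smooth height, with zeta function $\zeta_\phi$.

Start from some $\phi^0\in\mathcal S$. Add real numbers $t_{a_v}$ to $\phi^0_v$ at finitely many points $a_v$, for $v$ in a subset $S'\subset S$. The alternating sum over $S'$ of the resulting zeta functions is
$$\sum_a\ \prod_{v\in S}(e^{-st_{a_v}}-1)\big(H_v^0(a_v)e^{\phi_v^0(a_v)}\big)^{-s}\ \zeta_a(s).\tag{6.4}$$
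Taking $\phi^0=0$ and a single $a$ proves the last assertion.

Let $\mathcal Q_j$ be the rectangle $\sigma-1/j<\Re s<3$, $\ 1<\Im s<1+4\pi/\log q$. Let $\mathcal S_j$ be the set of $\phi$ for which $P\zeta_\phi$ continues holomorphically to $\mathcal Q_j$, with modulus at most $j$, for some polynomial $P(s)$ of degree at most $j$ and of norm $1$. By Montel's theorem, $\mathcal S_j$ is closed. By hypothesis, these sets cover $\mathcal S$. By Baire's theorem, some $\mathcal S_j$ has an interior point $\phi^0$.

For small $t_{a_v}$, the function (6.4) then has at most $2^{|S|}j$ poles in $\mathcal Q_j$, counted with multiplicity. For generic small $t_{a_v}$, it has at each point a pole of the largest order occurring among the $\zeta_a$ in the sum. Indeed, the leading coefficient is a non-zero polynomial in the $e^{-st_{a_v}}-1$. Hence a single polynomial $P_0$ clears the poles of all the $\zeta_a$.

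Now take a single $a$, with $t_{a_v}=C^{-1-|a_v|}$ and $C$ a large constant. By (6.4), $|P_a\zeta_a|\le C_1^{1+|a|}$ on $\mathcal Q_j$, where $P_a$ ranges over a compact family of non-zero polynomials of bounded degree. Fix a compact subrectangle of $\mathcal Q_j$. Each $P_a$ is bounded below, uniformly in $a$, on some contour in $\mathcal Q_j$ surrounding it. The maximum principle gives $P_0\zeta_a=O(C_1^{|a|})$ on the subrectangle. We conclude by (6.3) and the $2\pi i/\log q$-periodicity of $F_n$. □

### 6.4. End of the proof of Theorem 2.6

Assume the hypothesis of Lemma 6.4. Decrease $\delta$ so that the segments $p_I+[-\delta,\delta]o$ lie in $\Omega$ and satisfy the strict inequalities of Lemma 6.1(2).

Let $0<\tau<\delta$ be small, and put $p_1=p^*+\tau\xi$. By convexity, $\Omega$ contains a closed ball centred at $p_1$ in $\Lambda\cap\{\operatorname{lev}=\sigma+\tau\}$, whose radius $r_0$ is **independent of $\tau$**. Apply (3.3) to a set $\mathcal K$ containing this ball, the above segments and a neighbourhood of $p_1$. We obtain
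$$\Theta\,F^S=\frac{\Phi}{\prod_{i=1}^r(1-Y_i)}.$$
Here $\Phi$ is $F_{>k}$ times the numerators of the $L$-functions, and the Laurent polynomial $\Theta$ is the product of the remaining denominator factors.

Take $k$ large enough that $\langle m,p_1\rangle>2$ for all $m\in\mathcal M$ with $|m|>k$. By §6.2, the restriction of $\Phi$ to the curve (6.2) is a non-zero rational function of $x$ times the product $E(x)$ of §5, formed with $r_1=\lambda^\tau$. By the choice of $S$, this product is not identically zero.

For $n\in N$, put
$$\Phi_n(s)=\sum_{\nu\in\mathbf Z^r}\mathrm{CT}\,(u^{-n}Y^\nu\Phi).$$
This converges for $\Re s$ near $\sigma+\tau$. Since all $Y_i$ equal $1$ on the curve, regrouping the Laurent series of $\Phi$ gives
$$\Phi=\sum_n\Phi_n(s)\,u^n\qquad\text{on the curve, near }|x|=\lambda^\tau.\tag{6.5}$$
The sum runs over representatives of $N/\sum\mathbf Z\gamma(m_i)$. We choose them with $|n|=O(1+\|n\|)$, where $\|n\|$ is the norm of the image of $n$ in $N_{\mathbf R}/N_J$. Absolute convergence over the ball gives
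$$\Phi_nu^n=O(q^{-r_0\|n\|})\qquad\text{for }|x|=\lambda^\tau.\tag{6.6}$$

Split the sum defining $\Phi_n$ according to $I=\{i:\nu_i\ge0\}$.

- The part with all $\nu_i\ge0$ is the continuation of $\mathrm{CT}(u^{-n}\Theta F^S)$. It is a fixed finite combination of the functions $F_{n+n'}$, so Lemma 6.4 applies to it.
- Each other part can be computed on the torus over $p_I$, where its geometric series converge. It is holomorphic for $|\Re s-\sigma|\le\delta$, and it is $O(A'^{|n|})$ with $A'$ depending only on $p_I$.

Hence $\Delta\Phi_nu^n$ is holomorphic on the annulus $\lambda^\tau\le|x|\le\lambda^{-\delta}$, and there
$$\Delta\Phi_nu^n=O(A_1^{\|n\|}).\tag{6.7}$$
The implied constants in (6.6) and (6.7) depend on $\tau$, but $r_0$, $\delta$ and $A_1\geq1$ do not.

By Hadamard's three circles theorem, on $\lambda^\tau\le|x|\le\lambda^{-\tau}$ we have
$$\Delta\Phi_nu^n=O\Big(\big(q^{-r_0(1-\vartheta)}A_1^\vartheta\big)^{\|n\|}\Big),\qquad\vartheta=\frac{2\tau}{\tau+\delta}.$$
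For small $\tau$ this decreases exponentially. So (6.5) continues $E$ meromorphically beyond $|x|=1$. This contradicts Proposition 5.1 and Lemma 6.3.

If $r=d$, the sum (6.5) is finite. The last assertion of Lemma 6.4 then suffices, and $H$ can be taken locally constant. □

## 7. The case of surfaces

### 7.1. Proof of Corollary 2.7

With at most four rays, the product in Lemma 3.2 is finite. The argument of §4 then applies with $\Omega$ equal to the whole space.

Suppose that there are at least five rays. The fan is flag and its graph is connected. Non-adjacent pairs, and triples that are connected in the graph, are exponents of $Q=Q^*$. In particular, every ray is a difference of two elements of $\mathcal M$. So $\sigma(X)>0$ if $d\ge1$, and extremal families are then non-empty. Also, each ray in an exponent of $Q$ has a non-adjacent ray in that exponent, since otherwise the induced complex is a cone and the coefficient vanishes.

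We check the hypotheses of the last assertion of Theorem 2.6(2). For $d=0$ there is nothing to prove.

**The case $d=1$.** Let $\{m\}$ be extremal, and identify $N$ with $\mathbf Z$ so that $\gamma(m)>0$. For every $m'\in\mathcal A$ with $\gamma(m')>0$,
$$\sigma(\{m'\})=\frac{w(m')}{|m'|+\kappa\gamma(m')},\qquad\kappa=\min_{c\in\mathcal M,\ \gamma(c)<0}\frac{|c|}{|\gamma(c)|}.$$
A ray with $\gamma=1$ is therefore extremal. Suppose that there is no such ray.

The group $G$ acts through a reflection. The generators of an invariant two-dimensional cone are exchanged and form a basis, so they have $|\gamma|=1$. The positive invariant half-line is thus a ray $\rho$, and $\gamma(\rho)=2$. The formula shows that $\{\rho\}$ is extremal as soon as $\kappa\le2$.

Suppose $\kappa>2$. Then every non-adjacent pair has $\gamma\ge0$, so the rays with $\gamma<0$ are pairwise adjacent. Take an exponent $c$ of $Q$ with $\gamma(c)<0$. It must contain two negative rays. These span an invariant cone, so both have $\gamma=-1$. It also contains a ray not adjacent to one of them, which has $\gamma\ge1$ and hence $\gamma\ge2$. Thus $\gamma(c)\ge0$, a contradiction.

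**The case $d=2$.** The torus is split, and we must exclude $r=1$. Suppose that $r=1$.

Every exponent of $Q$ can be partitioned into stars of the graph. A star with at least three leaves contains two non-adjacent leaves, which can be split off. So $\mathcal M$ is generated by pairs and by stars with two leaves. By (6.1), one of these generators, say $c$, vanishes on $\Pi$. Lemma 6.1(1) gives $\gamma(c)\in N_J$, and $\gamma(c)\ne0$ because $\sigma>0$.

Suppose that $c$ is a star with two leaves. Each leaf $\rho$ satisfies $\langle\rho,p\rangle=-\langle c-\rho,p\rangle\le0$ on $\Pi$, so it lies on the line $N_J$. The centre then lies on this line too. This gives three rays on a line, which is impossible.

So $c=\rho+\rho'$, and neither ray lies on $N_J$. By Lemma 6.1(1), some $p\in\Pi$ has $\langle\rho,p\rangle\le-1$. Let $\rho_\pm$ be the neighbours of $\rho$, so that $n_{\rho_+}+n_{\rho_-}=-D_\rho^2\,n_\rho$. Then
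$$0\le\langle\rho_++\rho_-,p\rangle=2\sigma-D_\rho^2\,(\langle\rho,p\rangle-\sigma).$$
Since $\sigma<1$, this forces $D_\rho^2\ge0$. Likewise $D_{\rho'}^2\ge0$. These two curves are disjoint, so by the Hodge index theorem both have square zero. They are then the two invariant fibres of a toric ruling, and $\Sigma$ has four rays. This is a contradiction. □

### 7.2. Two families of examples

*Example 7.1.* Let a quadratic Galois group act on $\mathbf Z^2$ by $(x,y)\mapsto(x,-y)$. For $a\ge1$, take the rays $(\pm1,0)$ and $(-k,\pm1)$ for $0\le k\le a$. Then $\varepsilon(X)=1/(a+1)$.

The two rays $(-a,\pm1)$ are not adjacent. The family consisting of the ray $(1,0)$ therefore has value at least $a/(a+1)$. Hence $\sigma(X)=1-\varepsilon(X)$, and the half-plane of meromorphy in Theorem 2.5 is optimal.

**Proposition 7.2.** *Let $a\ge4$. Let $X$ be the split toric surface over $\mathbf F_q(t)$ with rays*
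$$(1,0),\quad(1-a,1),\quad(-a,1),\quad(-1,0),\quad(0,-1).$$
*For the canonical height, the largest half-plane of meromorphy of $\zeta_H$ is $\Re s>2a/(2a+3)$.*

*Proof.* Number the rays from $1$ to $5$. The non-zero exponents of $Q$ are
$$13,\ 14,\ 24,\ 25,\ 35,\ 124,\ 134,\ 135,\ 235,\ 245,\ 12345.$$
Let $Z(x)=\sum_k\frac{q^{k+1}-1}{q-1}x^k$ be the zeta function of $\mathbf P^1$. Write $F=Z(z^{\rho_1})Z(z^{\rho_5})\,\Psi$.

Every monomial $z^m$ of $\Psi$ has $\gamma(m)=(-k,l)$ with $k,l\ge0$. Since $\zeta_H=(q-1)^2\,\mathrm{CT}\,F$, it follows that
$$\zeta_H=\sum_{i,j\in\{0,1\}}(-q)^{i+j}\,\Psi_{ij},$$
where $\Psi_{ij}$ is obtained by substituting $z^m=q^{ik+jl-s(|m|+k+l)}$.

As in Proposition 3.3, $\Psi_{ij}$ is meromorphic when $\Re s$ exceeds $(ik+jl)/(|m|+k+l)$ for all eleven exponents. The largest of all these numbers is $2a/(2a+3)$. It occurs only for $i=j=1$ and the exponent $235$.

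Up to a non-zero rational factor, $\Psi_{11}$ is the Euler product of §6.2, case (a), along the line $\langle\rho_1,p\rangle=\langle\rho_5,p\rangle=1$. This line passes through $p'=o$ and leaves $\Omega$ at a point $p^*$ of level $2a/(2a+3)$. The proof of Lemma 6.3 uses no other property of these points. By Proposition 5.1, $\Psi_{11}$ does not continue to a larger half-plane. The other three terms do, so $\zeta_H$ does not. □

Thus the best $\varepsilon$ in Bourqui's theorem is exactly $3/(2a+3)$ for these surfaces. In particular, it cannot be bounded below in terms of the dimension and the Picard rank.

## References

[Al] B. Alberts. Explicit analytic continuation of Euler products. arXiv:2406.18190.

[BaTs1] V. Batyrev, Y. Tschinkel. Rational points of bounded height on compactifications of anisotropic tori. *Int. Math. Res. Notices*, 1995, 591–635.

[BaTs2] V. Batyrev, Y. Tschinkel. Manin's conjecture for toric varieties. *J. Algebraic Geom.* **7**, 1998, 15–53.

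[BEL] G. Bhowmik, D. Essouabri, B. Lichtin. Meromorphic continuation of multivariable Euler products and applications. arXiv:math/0502508.

[BiFa] M. Bilu, L. Faisant. A motivic Poisson formula for split algebraic tori with an application to motivic height zeta functions. arXiv:2604.03162.

[Bo1] D. Bourqui. Fonction zêta des hauteurs des surfaces de Hirzebruch dans le cas fonctionnel. *J. Number Theory* **94**, 2002, 343–358.

[Bo2] D. Bourqui. Fonction zêta des hauteurs des variétés toriques déployées dans le cas fonctionnel. *J. reine angew. Math.* **562**, 2003, 171–199.

[Bo3] D. Bourqui. Fonction zêta des hauteurs des variétés toriques non déployées. arXiv:math/0501409.

[BrSD] R. de la Bretèche, P. Swinnerton-Dyer. Fonction zêta des hauteurs associée à une certaine surface cubique. *Bull. Soc. Math. France* **135**, 2007, 65–92.

[CLT] Q. Chen, B. Lehmann, S. Tanimoto. Manin's conjecture for semi-integral curves and $\mathbb A^1$-connectedness. arXiv:2605.19898.

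[De] L. Delabarre. Extension of Estermann's theorem to Euler products associated to a multivariate polynomial. *Bull. Soc. Math. France* **141**, 2013, 225–265.

[dSW] M. du Sautoy, L. Woodward. *Zeta functions of groups and rings*. Lecture Notes in Math. **1925**, Springer, 2008.

[Es] T. Estermann. On certain functions represented by Dirichlet series. *Proc. London Math. Soc.* **27**, 1928, 435–448.

[Fr] R. Fröberg. Determination of a class of Poincaré series. *Math. Scand.* **37**, 1975, 29–39.

[HMM] S. Herrero, T. Martínez, P. Montero. Counting rational points on Hirzebruch–Kleinschmidt varieties over global function fields. arXiv:2408.07631.

[IK] H. Iwaniec, E. Kowalski. *Analytic number theory*. Amer. Math. Soc., 2004.

[Ku] N. Kurokawa. On the meromorphy of Euler products I, II. *Proc. London Math. Soc.* **53**, 1986.

[Le] E. K. Leinartas. Factorization of rational functions of several variables into partial fractions. *Soviet Math. (Iz. VUZ)* **22**, 1978.

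[PP] A. Polishchuk, L. Positselski. *Quadratic algebras*. Amer. Math. Soc., 2005.

[Ro] M. Rosen. *Number theory in function fields*. Springer, 2002.
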